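\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\agw}{\alpha_{\mathrm{GW}}}

\begin{document}
\title{Exact Approximation Guarantees for the Nonconvex Burer--Monteiro Factorization of Max-Cut at Fixed Search Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Burer--Monteiro method for Max-Cut, which places the vertices of a graph on the unit sphere in $\R^r$, optimizes locally, and rounds with a hyperplane. For a constant search rank $r$, as used in practice, the best previous approximation guarantee was $0.878\,(1-\frac1{r-1})$. We determine the exact worst-case ratio $\rho_r$ over all second-order points. It equals $1/2$ for $r=2$. For every $r\ge3$ it is the value of an explicit linear program, which we solve in closed form for $r\ge4$. This gives $0.712<\rho_3<0.717$ and $\rho_4\approx0.780$, against the previous $0.439$ and $0.586$. Conversely, no fixed rank attains the Goemans--Williamson constant: the shortfall is $(0.188\ldots+o(1))/r$, even for unweighted graphs, stable local maxima, and the best hyperplane. We also find the optimal constant in the Grothendieck inequality for local maxima. Finally, we show that changing the coupling function raises the guarantee at rank two from $1/2$ to $2/3$.
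\end{abstract}

\section{Introduction}

Consider splitting the $n$ vertices of a graph with edge weights $w_{ij}\ge0$ into two parts, so as to maximize the total weight between them. Write $\MC$ for the maximum. Goemans and Williamson \cite{GW} relax this problem to
\begin{equation}
\SDP=\quad\text{maximize}\quad\sum_{i<j}w_{ij}\frac{1-\ip{z_i}{z_j}}2\quad\text{over unit vectors }z_i\in\R^n,\tag{P}\label{eq:P}
\end{equation}
and then cut the vectors with a random hyperplane through the origin. Unit vectors with inner product $s$ are separated with probability $h(s)=\arccos(s)/\pi$, so the approximation ratio is
\[
\agw=\min_{-1\le s<1}\frac{2h(s)}{1-s}=0.8785\ldots,\qquad\text{attained only at }s_0=-0.6891\ldots.
\]
On large graphs, the $n^2$ variables of (\ref{eq:P}) are too many. The Burer--Monteiro method \cite{BM,BMZ} fixes a small search rank $r$ and applies local optimization to
\begin{equation}
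\text{maximize}\quad f(X)=\sum_{i<j}w_{ij}\frac{1-\ip{x_i}{x_j}}2\quad\text{over unit vectors }x_i\in\R^r,\tag{BM}\label{eq:BM}
\end{equation}
where $X$ is the $n\times r$ matrix with rows $x_i$. Local optimization can be expected to return a \emph{second-order point}, meaning that the Riemannian gradient is zero and the Riemannian Hessian is negative semidefinite. Rounding this point gives a cut of expected weight $\cut(X)=\sum_{i<j}w_{ij}h(\ip{x_i}{x_j})$.

To guarantee that every second-order point solves (\ref{eq:P}), the rank must grow with $n$ \cite{BVB,WW,OSV}. Yet the method is run with constant $r$, and a heuristic built on $r=2$ was the best overall in a large comparison of Max-Cut codes \cite{DGS}. The relevant quantity is therefore the worst-case ratio
\[
\rho_r=\inf\left\{\frac{\cut(X)}{\MC}:\ \text{any graph with }\MC>0,\ X\text{ a second-order point of (\ref{eq:BM}) at rank }r\right\}.
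\]
Mei, Misiakiewicz, Montanari and Oliveira \cite{MMMO} proved that $\rho_r\ge\agw(1-\frac1{r-1})$. As far as we know, this has remained the best bound. At $r=2$ and $r=3$ it promises less than a random partition. It also leaves open whether any loss relative to $\agw$ is necessary once $r$ is a large constant.

\subsection{Main result}

We determine $\rho_r$. For $r\ge3$, define two constants by one-variable minimizations:
\begin{equation}
\lambda_r=\min_{-1\le s<1}\frac{h(s)}{(1-s)(r-2-s)},\qquad
\gamma_r=\min_{-1\le s\le1}\big\{h(s)+\lambda_r(1+s)(r-2+s)\big\}.\label{eq:gamma}
\end{equation}
Call a second-order point \emph{stable} if its Hessian vanishes only along the common rotations of all the $x_i$. A stable point is a local maximum, strict up to rotation, and its orbit attracts an open set of initial points under gradient flow.

\begin{theorem}[Exact approximation ratio]\label{thm:main}
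Let $r\ge2$.
\begin{itemize}
\item \emph{(Sufficiency)} On every graph, every second-order point satisfies $\cut(X)\ge\rho_r\cdot\SDP$.
\item \emph{(Necessity)} For every $\epsilon>0$, there is a simple unweighted graph with a stable point $X$ at which every hyperplane gives a cut of weight at most $(\rho_r+\epsilon)\cdot\MC$.
\item \emph{(Value)} For $r\ge3$, $\rho_r$ is the value of the linear program (\ref{eq:LP}). We have
\[
\rho_2=\tfrac12,\qquad 0.712<\rho_3<0.717,\qquad \rho_r=\gamma_r\quad\text{for all }r\ge4.
\]
Moreover, $\rho_r<\agw$ for all $r$, and $\rho_r=\agw-(c+o(1))/r$ with $c=\agw|s_0|(1+s_0)=0.188\ldots$.
\end{itemize}
\end{theorem}

The following table compares the values, rounded to three digits.
\begin{center}
\begin{tabular}{l|ccccccc}
search rank $r$&2&3&4&5&6&10&20\\\hline
guarantee of \cite{MMMO}&0&0.439&0.586&0.659&0.703&0.781&0.832\\
exact ratio $\rho_r$&0.5&0.712--0.717&0.780&0.811&0.827&0.853&0.868
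\end{tabular}
\end{center}
Thus the first extra dimension beyond $r=2$ closes more than half of the gap to $\agw$, but no fixed rank closes all of it.

The same method gives sharp bounds before rounding. For a symmetric matrix $C$, let $\SDP(C)$ be the maximum of $\ip CM$ over $M\succeq0$ with unit diagonal. Both inequalities below were proved in \cite{MMMO} with the constant $\frac1{r-1}$.

\begin{theorem}[Sharp Grothendieck inequalities for local maxima]\label{thm:groth}
Let $r\ge2$.
\begin{itemize}
\item[(a)] Every second-order point of (\ref{eq:BM}) satisfies $f(X)\ge(1-\frac1{2r-2})\cdot\SDP$.
\item[(b)] For any symmetric $C$, every second-order point for maximizing $\ip C{XX^T}$ over $n\times r$ matrices with unit rows satisfies
\[
\ip C{XX^T}\ge\SDP(C)-\tfrac1r\big[\SDP(C)+\SDP(-C)\big].
\]
\end{itemize}
For every $r$, each inequality holds with equality on a nonzero instance with $n\le4r$.
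\end{theorem}

At rank two, (\ref{eq:BM}) amounts to minimizing the energy $\sum_{i<j}w_{ij}\cos(\varphi_i-\varphi_j)$ of a network of phase oscillators. Theorem~\ref{thm:main} says that its stable states can be as poor as a random partition. Steinerberger \cite{St} proposed replacing the cosine by another coupling function, and asked which choices give a good landscape. Our proof technique can be used to design one.

\begin{theorem}[Redesigned coupling]\label{thm:osc}
There is a cosine polynomial $\psi$, decreasing on $[0,\pi]$, with the following property. On every graph, if the Hessian of $\sum_{i<j}w_{ij}\psi(\varphi_i-\varphi_j)$ is positive semidefinite at $\varphi$, then the vectors $x_i=(\cos\varphi_i,\sin\varphi_i)$ satisfy $\cut(X)\ge\frac23\cdot\SDP$.
\end{theorem}

Some limitations should be noted. We have no closed form for $\rho_3$, and we do not claim that $2/3$ is optimal among coupling functions. Our counterexamples are worst-case over the initial point. They do not address random restarts, or discrete local search after rounding.

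\subsection{Algorithmic implications}

An algorithm meets the second-order conditions only approximately. Our closed-form guarantee degrades linearly with the tolerance, and needs no assumption on the gradient.

\begin{proposition}[Approximate second-order points]\label{prop:approx}
Let $r\ge3$ and $d_i=\sum_jw_{ij}$. If $\nabla^2f(X)[V,V]\le\frac\epsilon2\sum_id_i\|v_i\|^2$ for all tangent directions $V$, then $\cut(X)\ge(\gamma_r-\epsilon)\cdot\SDP$.
\end{proposition}

On unweighted graphs, this hypothesis follows from the approximate concavity that is sought by the trust-region method of \cite{MMMO}. Hence that method, run with only four numbers per vertex, has an approximation ratio of $0.78$ once its tolerance is small enough.

\subsection{Related work}

\subsubsection{Rank overparameterization}

Our strategy is taken from Zhang \cite{Z}, building on \cite{ZSL}, who found the exact rank at which the factorization of a strongly convex objective has no spurious second-order points. The idea is to fix the spurious point and the optimal solution, express the worst instance as a semidefinite program, and then eliminate the two fixed points using valid inequalities on a few invariants. We apply it to the approximation ratio, in a regime where spurious points do exist.

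For (\ref{eq:BM}), earlier work mostly concerns exact optimality. The rank threshold is about $\sqrt{2n}$ for generic costs \cite{BVB,WW} and $n/2$ for arbitrary costs \cite{BVB,OSV}. Constant rank suffices on bipartite graphs \cite{MTG,MB}, and when the optimum has rank one and a well-conditioned certificate \cite{RW,Ling}. These results do not cover general graphs at constant rank. Our examples for Theorem~\ref{thm:groth} use the axial configuration of \cite{OSV}.

\subsubsection{Approximation guarantees for Max-Cut}

The closest work is \cite{MMMO}, which followed Montanari \cite{Mon}. The Gaussian test direction behind our inequality (\ref{eq:V0}) is theirs. What is new here is to treat the resulting inequality as a constraint on a pair of measures, to complete it with higher harmonics, and to show that the completed system is exact.

For the convex relaxation, Karloff \cite{Kar} and Feige and Schechtman \cite{FS} showed that $\agw$ is tight, and it is optimal for polynomial-time algorithms under the unique games conjecture \cite{KKMO}. Integrality gaps of \emph{globally} optimal solutions in fixed dimension are studied in \cite{AZ,OV}. We borrow the use of rotation-invariant graphs on the sphere from \cite{FS}, and the use of Gegenbauer polynomials in a linear program from \cite{DGSe}.

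\subsubsection{Oscillator networks}

Oscillator networks are used as hardware for Max-Cut \cite{WR}; see \cite{ESM} for their relation to (\ref{eq:BM}). Steinerberger's guarantees \cite{St} hold at global minima of the energy. We know of no previous guarantee above $1/2$ that holds at every stable state. Changing the objective to improve its local optima is known in the discrete setting as non-oblivious local search \cite{KMSV}.

\section{Notations}

\textbf{Optimality conditions.} Write $s_{ij}=\ip{x_i}{x_j}$ and $t_{ij}=\ip{z_i}{z_j}$. Let $W=[w_{ij}]$, and let $\Lambda$ be diagonal with $\Lambda_{ii}=\sum_jw_{ij}s_{ij}$. A matrix $V$ with rows $v_i$ is tangent at $X$ if $v_i\perp x_i$ for all $i$. The gradient of $f$ vanishes if and only if $WX=\Lambda X$. Differentiating twice along geodesics gives $\nabla^2f(X)[V,V]=-\frac12Q(V)$, where
\begin{equation}
Q(V)=\ip V{(W-\Lambda)V}=\sum_{i<j}w_{ij}\big[2\ip{v_i}{v_j}-s_{ij}(\|v_i\|^2+\|v_j\|^2)\big].\label{eq:Q}
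\end{equation}
A critical point is second-order if $Q(V)\ge0$ for all tangent $V$. It is stable if, in addition, equality forces $V=X\Omega$ with $\Omega$ skew-symmetric. Self-loops change neither $W-\Lambda$ nor any cut.

\textbf{Measures.} For a measure $\mu$ on $[-1,1]$, write $\mu[g]=\int g(s)\,d\mu(s)$. The unit mass at $s$ is $\delta_s$.

\textbf{Spherical harmonics.} Let $r\ge3$. Let $\omega$ be the uniform probability measure on the unit sphere in $\R^r$, and let $\HH_\ell$ be the space of spherical harmonics of degree $\ell$, of dimension $N_\ell$. Let $P_\ell$ be the corresponding Gegenbauer polynomial with $P_\ell(1)=1$. In particular, $P_0=1$, $P_1=s$ and $P_2=(rs^2-1)/(r-1)$. We use three standard facts \cite[Chapter 2]{AH}.
\begin{itemize}
\item[(H1)] The kernel $N_\ell P_\ell(\ip xy)$ defines the orthogonal projection of $L^2(\omega)$ onto $\HH_\ell$.
\item[(H2)] The mean of $Y\in\HH_\ell$ over the unit vectors $x'$ with $\ip x{x'}=s$ is $P_\ell(s)Y(x)$.
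\item[(H3)] $P_\ell(s)=\E(s+\mathrm i\sqrt{1-s^2}\,u_1)^\ell$ for a uniform unit vector $u\in\R^{r-1}$. In particular, $|P_\ell|\le1$ on $[-1,1]$.
\end{itemize}

\section{Proof of the main result}

Fix a candidate point $X$ and a reference configuration $Z$ of unit vectors $z_i$. The worst graph for this pair solves
\begin{equation}
\min_{w\ge0}\Big\{\sum_{i<j}w_{ij}h(s_{ij}):\ \sum_{i<j}w_{ij}\frac{1-t_{ij}}2=1,\quad WX=\Lambda X,\quad Q(V)\ge0\text{ for all tangent }V\Big\}.\label{eq:inner}
\end{equation}
This is a semidefinite program, because $W$ and $\Lambda$ are linear in $w$. The difficulty is the second stage, which minimizes its value over all $n$, $X$ and $Z$. We replace these variables by two measures.

\begin{definition}
The \emph{profile} of a feasible point of (\ref{eq:inner}) is the pair
\[
\mu=\sum_{i<j}w_{ij}\frac{1-t_{ij}}2\,\delta_{s_{ij}},\qquad\nu=\sum_{i<j}w_{ij}\frac{1+t_{ij}}2\,\delta_{s_{ij}}.
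\]
For any pair of finite nonnegative measures on $[-1,1]$, write $a_\ell^\pm=\nu[P_\ell]\pm\mu[P_\ell]$ and $\sigma=a_1^+$.
\end{definition}

When $Z$ is a cut, $\mu$ records the inner products $s_{ij}$ along the edges that $Z$ cuts, and $\nu$ records them along the other edges. In all cases $\mu$ is a probability measure, and the objective of (\ref{eq:inner}) is $(\mu+\nu)[h]$. We prove the next lemma in Section~\ref{sec:valid}.

\begin{lemma}[Valid inequalities]\label{lem:valid}
For $r\ge2$, every profile satisfies
\begin{equation}
\mu[(1+s)(r-2+s)]\le\nu[(1-s)(r-2-s)].\label{eq:V0}
\end{equation}
For $r\ge3$, it also satisfies
\begin{equation}
\sigma\le0,\qquad a_\ell^+\ge\sigma,\qquad a_\ell^-\ge\sigma\qquad\text{for all }\ell\ge1.\label{eq:V1}
\end{equation}
\end{lemma}

For $r\ge3$, we now forget the graph and minimize over all finite nonnegative measures:
\begin{equation}
\LP_r=\inf\big\{(\mu+\nu)[h]:\ \mu[1]=1,\ \text{(\ref{eq:V0}) and (\ref{eq:V1}) hold}\big\}.\label{eq:LP}
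\end{equation}
A feasible pair is \emph{strictly feasible} if (\ref{eq:V0}) is strict, and there is an $\eta>0$ such that $\sigma\le-\eta$ and $a_\ell^\pm\ge\sigma+\eta$ for all $\ell\ge1$ and both signs, except for $a_1^+=\sigma$. The main step of the paper is to show that this relaxation loses nothing. We prove it in Section~\ref{sec:counter}.

\begin{lemma}[Realization]\label{lem:real}
Let $r\ge3$, let $(\mu,\nu)$ be strictly feasible, and let $\epsilon>0$. There is a simple unweighted graph with a stable point at which every hyperplane gives a cut of weight at most $((\mu+\nu)[h]+\epsilon)\cdot\MC$.
\end{lemma}

It remains to solve the linear program. A single multiplier gives a lower bound.

\begin{lemma}[Closed-form lower bound]\label{lem:lb}
For $r\ge3$, we have $\LP_r\ge\gamma_r$.
\end{lemma}
\begin{proof}
By (\ref{eq:gamma}) and (\ref{eq:V0}), $\nu[h]\ge\lambda_r\nu[(1-s)(r-2-s)]\ge\lambda_r\mu[(1+s)(r-2+s)]$. Add $\mu[h]$ and use $\mu[1]=1$.
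\end{proof}

Measures with one atom each give the upper bound. We defer the proof to Section~\ref{sec:closed}.

\begin{lemma}[Two-atom upper bound]\label{lem:ub}
For $r\ge4$, there are strictly feasible pairs with objective arbitrarily close to $\gamma_r$. For $r=3$, there is a strictly feasible pair with objective below $0.717$, and $\gamma_3>0.712$. Moreover, $\gamma_r<\agw$ and $\gamma_r=\agw-(c+o(1))/r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\ge3$. Given a graph and a second-order point $X$, let $Z$ solve (\ref{eq:P}), and scale the weights so that $\SDP=1$. Lemma~\ref{lem:valid} gives $\cut(X)\ge\LP_r\cdot\SDP\ge\LP_r\cdot\MC$.

Conversely, a strictly feasible pair exists by Lemma~\ref{lem:ub}. Mixing a small amount of it into any feasible pair gives a strictly feasible pair, because the constraints are linear. Hence $\LP_r$ is also the infimum over strictly feasible pairs. Lemma~\ref{lem:real} now shows that $\rho_r=\LP_r$, and proves necessity. The stated values follow from Lemmas~\ref{lem:lb} and~\ref{lem:ub}.

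Let $r=2$. Since $h(s)=\frac12-\frac1\pi\arcsin s$, we have on $[-1,1]$ that
\[
h(s)\ge-\frac{s(1-s)}\pi,\qquad h(s)+\frac{s(1+s)}\pi\ge\frac12.
\]
The first inequality is trivial for $s\ge0$, and follows from $h(s)\ge\frac12+|s|/\pi$ for $s\le0$. The second says that $\arcsin s\le s+s^2$. This is clear for $s\le0$, and follows from $\arcsin s\le s+(\frac\pi2-1)s^3$ for $s\ge0$. Repeating the proof of Lemma~\ref{lem:lb} with multiplier $1/\pi$ gives $\cut(X)\ge\frac12\SDP$.

For necessity, we use a twisted state \cite{WSG} on the cycle of length $n=4k+2$, which has $\MC=n$. Place vertex $j$ at angle $j\theta$, where $\theta=2\pi(k+1)/n\in(\frac\pi2,\pi)$. The gradient vanishes by symmetry. In angular coordinates $Q(v)=-\cos\theta\sum_j(v_j-v_{j+1})^2$, so the point is stable. The cycle winds $k+1$ times around the origin, so every line cuts $2(k+1)$ edges. Let $k\to\infty$.
\end{proof}

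\section{Proof of the valid inequalities (Lemma~\ref{lem:valid})}\label{sec:valid}

We average the condition $Q(V)\ge0$ over random tangent directions. For any function $g$, the definition of the profile gives
\[
(\nu+\mu)[g]=\sum_{i<j}w_{ij}g(s_{ij}),\qquad(\nu-\mu)[g]=\sum_{i<j}w_{ij}t_{ij}g(s_{ij}).
\]

\begin{proof}[Proof of Lemma~\ref{lem:valid}]
Following \cite{MMMO}, let $v_i=(I-x_ix_i^T)\Gamma z_i$, where $\Gamma$ has independent standard Gaussian entries. Then $\E\ip{v_i}{v_j}=t_{ij}(r-2+s_{ij}^2)$ and $\E\|v_i\|^2=r-1$. Substituting into (\ref{eq:Q}) yields
\begin{align}
\tfrac12\E Q(V)&=\sum_{i<j}w_{ij}\big[t_{ij}(r-2+s_{ij}^2)-(r-1)s_{ij}\big]\label{eq:EQ}\\
&=\nu[(1-s)(r-2-s)]-\mu[(1+s)(r-2+s)].\nonumber
\end{align}
This proves (\ref{eq:V0}). A direction supported on vertex $i$ alone gives $\Lambda_{ii}\le0$, and summing over $i$ gives $\sigma\le0$.

For $r\ge3$ and $\ell\ge1$, write $x=(x^1,\dots,x^r)$ and $p=x^1+\mathrm ix^2$. Consider the vector field
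\[
y(x)=\mathrm{Re}\big\{p^{\ell-1}\,[\,p\,e_3-x^3(e_1+\mathrm ie_2)\,]\big\}.
\]
It is nonzero, it satisfies $y(x)\perp x$, and each of its components lies in $\HH_\ell$. Rescale it so that $\int\|y\|^2d\omega=1$. Let $R$ be a uniformly random orthogonal matrix, and set $v_i=Ry(R^Tx_i)$. Conditioning on $R^Tx_i$ and applying (H2) gives $\E\ip{v_i}{v_j}=P_\ell(s_{ij})$. Hence $0\le\frac12\E Q(V)=a_\ell^+-\sigma$.

Finally, multiply each $v_i$ by $\ip\xi{z_i}$ for an independent standard Gaussian vector $\xi$. This multiplies $\E\ip{v_i}{v_j}$ by $t_{ij}$, and gives $0\le a_\ell^--\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $Z$ solve (\ref{eq:P}), scale so that $\SDP=1$, and define $\mu,\nu$ as before. A random partition shows that $\sum_id_i\le4$. The hypothesis therefore bounds (\ref{eq:EQ}) below by $-2(r-1)\epsilon$. Taking $s=-1$ in (\ref{eq:gamma}) shows that $2(r-1)\lambda_r\le1$. The proof of Lemma~\ref{lem:lb} now gives $(\mu+\nu)[h]\ge\gamma_r-\epsilon$.
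\end{proof}

\section{Proof of the two-atom upper bound (Lemma~\ref{lem:ub})}\label{sec:closed}

The bound $\gamma_r$ uses only (\ref{eq:V0}). We show that for $r\ge4$, the pair that attains it also satisfies the infinitely many constraints (\ref{eq:V1}).

Write $m=r-2$ and $\lambda=\lambda_r$. Let $s_1$ and $s_2$ be minimizers for $\gamma_r$ and $\lambda_r$ in (\ref{eq:gamma}), respectively. The definition of $\agw$ gives
\[
\frac{\agw}{2(m+1)}\le\lambda\le\frac{\agw}{2(m-s_0)}.
\]
Substituting $s=s_0$ in the definition of $\gamma_r$ then gives
\begin{equation}
\gamma_r\le\agw\Big(1+\frac{s_0(1+s_0)}{m-s_0}\Big)<\agw.\label{eq:below}
\end{equation}

\begin{lemma}\label{lem:loc}
For $r\ge4$, we have $s_2\le s_0$ and $-1<s_1\le-0.36$.
\end{lemma}
\begin{proof}
The factor $h(s)/(1-s)$ is minimized at $s_0$, and the factor $1/(m-s)$ is increasing. Hence $s_2\le s_0$.

Next, we claim that $\lambda(m+0.28)\ge0.342$. For $m\ge3$, this follows from $\lambda\ge0.439/(m+1)$. For $m=2$, we need $\lambda\ge0.15$. On the intervals $[-0.92,1)$, $[-0.96,-0.92]$ and $[-1,-0.96]$, the ratio in (\ref{eq:gamma}) is at least
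\[
\frac{0.439}{2.92},\qquad\frac{h(-0.92)}{1.96\cdot2.96}>\frac{0.871}{5.802},\qquad\frac{h(-0.96)}6>\frac{0.909}6,
\]
respectively. All three exceed $0.15$.

Now let $F(\theta)=\theta/\pi+\lambda(1+\cos\theta)(m+\cos\theta)$, so that $\gamma_r=\min_{[0,\pi]}F$. We have
\[
F'(\theta)=\tfrac1\pi-\lambda p(\theta),\qquad p(\theta)=(m+1+2\cos\theta)\sin\theta,\qquad p'(\theta)=4\cos^2\theta+(m+1)\cos\theta-2.
\]
The derivative $p'$ changes sign exactly once on $(0,\pi)$, from positive to negative. Hence $\{F'<0\}$ is an interval. It contains $\theta_*=\arccos(-0.36)$, because $\lambda p(\theta_*)\ge0.342\cdot0.9329>1/\pi$. So on $[0,\theta_*]$, the function $F$ first increases and then strictly decreases. Since $F(0)=2\lambda(m+1)\ge\agw>\gamma_r$, no minimizer lies in $[0,\theta_*)$. Finally, $F(\pi)=1>\gamma_r$ excludes $s_1=-1$.
\end{proof}

\begin{lemma}\label{lem:geg}
For $r\ge4$ and $0.36\le|s|<1$, we have $\sup_{\ell\ge2}|P_\ell(s)|<|s|$.
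\end{lemma}
\begin{proof}
For $\ell\ge2$, (H3) gives $|P_\ell(s)|\le s^2+(1-s^2)/(r-1)$. This is less than $|s|$ whenever $\frac1{r-2}<|s|<1$. The remaining case is $r=4$ with $0.36\le|s|\le\frac12$. Here $P_\ell(\cos\theta)=\frac{\sin(\ell+1)\theta}{(\ell+1)\sin\theta}$, so $|P_\ell(s)|\le1/(3\sqrt{1-s^2})$. We conclude using $3|s|\sqrt{1-s^2}\ge3\cdot0.36\cdot0.9329>1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ub}]
For $r\ge4$, take
\[
\mu=\delta_{s_1},\qquad\nu=q\,\delta_{s_2},\qquad q>q_0=\frac{(1+s_1)(m+s_1)}{(1-s_2)(m-s_2)}.
\]
Then (\ref{eq:V0}) is strict, $\sigma=-|s_1|-q|s_2|<0$, and $a_1^--\sigma=2|s_1|>0$. By Lemmas~\ref{lem:loc} and~\ref{lem:geg}, together with $|P_\ell(-1)|=1$,
\[
\sup_{\ell\ge2}|a_\ell^\pm|\le\sup_{\ell\ge2}|P_\ell(s_1)|+q|s_2|<|\sigma|.
\]
So the pair is strictly feasible. As $q\downarrow q_0$, its objective tends to $h(s_1)+q_0h(s_2)=\gamma_r$.

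As $r\to\infty$, we have $s_2\to s_0$, because $s_0$ is the unique minimizer of $h(s)/(1-s)$. Hence $m\lambda=\frac{\agw}2(1+s_0/m)+o(1/m)$, and
\[
\gamma_r=\agw+\Big[h(s_1)-\agw\frac{1-s_1}2\Big]+\frac{\agw(1+s_1)(s_0+s_1)}{2m}+o(1/m).
\]
The bracket is nonnegative, and on $[-1,-0.36]$ it vanishes only at $s_0$. By (\ref{eq:below}), $s_1\to s_0$. This gives $\gamma_r\ge\agw-(c+o(1))/m$, and (\ref{eq:below}) is the matching upper bound.

For $r=3$, take $\mu=\delta_{-0.4}$ and $\nu=0.102\,\delta_{-0.88}$. Then (\ref{eq:V0}) reads $0.36<0.3605\ldots$. We have $\sigma=-0.48976$ and $a_1^--\sigma=0.8$. The $P_\ell$ are now the Legendre polynomials, and direct evaluation gives
\[
|a_2^\pm|\le0.26+0.102\cdot0.6616<0.48,\qquad|a_3^\pm|\le0.44+0.102\cdot0.38368<0.48.
\]
For $\ell\ge4$, Bernstein's inequality $|P_\ell(\cos\theta)|\le\sqrt{2/(\pi\ell\sin\theta)}$ \cite[Theorem 7.3.3]{Sz} gives $|a_\ell^\pm|\le0.417+0.102\cdot0.579<0.48$. So the pair is strictly feasible, and its objective is $0.7169\ldots$.

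Finally, we evaluate $\gamma_3$. In terms of $\theta=\arccos s$, the ratio defining $\lambda_3$ is minimized at the unique positive root $\theta\approx2.7865$ of $\tan(\theta/2)=2\theta$ in $(0,\pi)$. This gives $\lambda_3=0.2362\ldots$. As above, $\{F'<0\}$ is an interval, so $F$ has just two local minima. They are $F(0)\approx0.945$, and $\gamma_3=0.7127\ldots$ at $\theta\approx1.870$.
\end{proof}

\section{Counterexamples that attain the linear program (Lemma~\ref{lem:real})}\label{sec:counter}

We will build a graph for which $W-\Lambda$ has at most one negative eigenvalue, with the planted cut $z$ as its eigenvector. The following lemma shows that a tangent direction cannot use this eigenvector without also having a component along second harmonics.

\begin{lemma}[Tangency]\label{lem:tan}
Let $x_i\in\R^r$ be unit vectors with $\frac1n\sum_ix_ix_i^T=I/r$, and let $z_i\in\{\pm1\}$. Let $\Pi$ be the orthogonal projection onto a subspace of $\R^n$ that contains $(z_i\,x_i^TBx_i)_{i=1}^n$ for every traceless symmetric $B$. Then every tangent $V$ satisfies
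\[
\tfrac1n\|\Pi V\|_F^2\ge\frac{\|\bar v\|^2}{r-1},\qquad\text{where }\bar v=\frac1n\sum_iz_iv_i.
\]
\end{lemma}
\begin{proof}
Let $U$ have rows $z_i(x_ix_i^T-I/r)\bar v$, so that $\Pi U=U$. Tangency gives $\frac1n\ip VU=-\|\bar v\|^2/r$. The second-moment condition gives $\frac1n\|U\|_F^2=(r-1)\|\bar v\|^2/r^2$. Apply the Cauchy--Schwarz inequality to $\ip{\Pi V}U$.
\end{proof}

Since $r-1+P_2(s)=\frac r{r-1}(r-2+s^2)$, the strict form of (\ref{eq:V0}) is equivalent to
\begin{equation}
(r-1)(a_0^--\sigma)+(a_2^--\sigma)>0.\label{eq:V0b}
\end{equation}
This is exactly the condition needed to apply Lemma~\ref{lem:tan}.

\begin{proof}[Proof of Lemma~\ref{lem:real}]
\emph{Step 1: polynomial kernels.} For $D\ge2$, let $k_D(s)$ be the multiple of $(1+s)^D$ with $\int k_D(\ip xy)\,d\omega(y)=1$. Expand $k_D=\sum_\ell\kappa_\ell N_\ell P_\ell$. Then $\kappa_0=1$, and $\kappa_\ell=0$ for $\ell>D$. We have $0\le\kappa_\ell\le1$, because $k_D(\ip xy)$ is a positive semidefinite Markov kernel. This kernel concentrates at $y=x$ as $D\to\infty$, so $\kappa_\ell\to1$ for each fixed $\ell$. Define the polynomials
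\[
K_\mu=\sum_{\ell\le D}\kappa_\ell\,\mu[P_\ell]\,N_\ell P_\ell,\qquad K_\nu=\sum_{\ell\le D}\kappa_\ell\,\nu[P_\ell]\,N_\ell P_\ell,\qquad K=K_\mu+K_\nu.
\]
By (H2), $K_\mu(\ip xy)$ is the mean of $k_D(\ip{x'}y)$ over $\ip x{x'}=s$, integrated against $d\mu(s)$, and likewise for $K_\nu$. Hence $K_\mu,K_\nu\ge0$ on $[-1,1]$, and
\[
\iint K(\ip xy)\,h(\ip xy)\,d\omega(x)\,d\omega(y)\to(\mu+\nu)[h]\qquad\text{as }D\to\infty.
\]
Fix $D$ so large that this integral is less than $(\mu+\nu)[h]+\epsilon$, and so that $\hat a_\ell^\pm=\kappa_\ell a_\ell^\pm$ and $\hat\sigma=\kappa_1\sigma$ satisfy
\begin{equation}
\hat\sigma<0,\qquad\hat a_\ell^\pm>\hat\sigma\ \text{ for }\ell\ge1\text{ except }\hat a_1^+,\qquad(r-1)(\hat a_0^--\hat\sigma)+(\hat a_2^--\hat\sigma)>0.\label{eq:hat}
\end{equation}
This is possible by (\ref{eq:V0b}), and because $\hat a_\ell^\pm\ge\min\{a_\ell^\pm,0\}\ge\sigma+\eta$ for these indices, while $\hat\sigma\to\sigma$.

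The set $\{(a,b)\in[-1,1]^2:ab\le0\}$ is closed, so its indicator is a decreasing limit of continuous functions. By the Weierstrass theorem, we can choose a polynomial $\chi(a,b)$ that dominates this indicator on $[-1,1]^2$ and satisfies
\[
J=\iint K(\ip xy)\,\chi(\ip ux,\ip uy)\,d\omega(x)\,d\omega(y)<(\mu+\nu)[h]+\epsilon.
\]
Here we used rotation invariance. It shows that $J$ does not depend on the unit vector $u$, and that the same integral of the indicator equals $\iint Kh$.

\emph{Step 2: a finite weighted graph.} For every $T$, there is a finite subset of the sphere whose average agrees with $\omega$ on all polynomials of degree at most $T$ \cite{SZ}. Let $\mathcal D$ be such a set for $T=2D+\deg\chi$, and write $N=|\mathcal D|$. The vertices are the pairs $(x,z)\in\mathcal D\times\{\pm1\}$, and $X$ places $(x,z)$ at $x$. Allowing self-loops, the weight between $(x,z)$ and $(y,z')$ is
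\[
K_\nu(\ip xy)/N\quad\text{if }z=z',\qquad\qquad K_\mu(\ip xy)/N\quad\text{if }z\ne z'.
\]
The cut defined by $z$ has weight $N$. The cut defined by the hyperplane with normal $u$ has weight at most
\begin{equation}
\tfrac12\sum_{i,j}w_{ij}\,\chi(\ip u{x_i},\ip u{x_j})=NJ,\label{eq:chi}
\end{equation}
however ties are broken.

For $\ell\le D$, the spaces $\HH_\ell$ and $z\HH_\ell$, viewed as functions on the vertices, are mutually orthogonal. By (H1), $W$ acts on them as $\hat a_\ell^+$ and $\hat a_\ell^-$, respectively. Their sum contains the range of $W$, so $W$ vanishes on its orthogonal complement. In particular $WX=\hat\sigma X$, so $X$ is critical and $\Lambda=\hat\sigma I$.

By (\ref{eq:hat}) and $\hat a_0^+>0$, the matrix $W-\Lambda$ is zero on $\HH_1$, and positive definite on the orthogonal complement of $\HH_1$ and $z$. For tangent $V$, Lemma~\ref{lem:tan} applied to $z\HH_2$ gives
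\[
\frac{Q(V)}{2N}\ge\Big[(\hat a_0^--\hat\sigma)+\frac{\hat a_2^--\hat\sigma}{r-1}\Big]\|\bar v\|^2\ge0.
\]
If $Q(V)=0$, then $\bar v=0$, and so the columns of $V$ lie in $\HH_1$. That is, $V=X\Omega$ for some matrix $\Omega$. Tangency gives $x^T\Omega x=0$ on $\mathcal D$. Since $T\ge4$, we get $\int(x^T\Omega x)^2d\omega=0$, so $\Omega$ is skew-symmetric. Hence $X$ is stable.

\emph{Step 3: removing the weights.} Delete the self-loops, which keeps every $\Lambda_{ii}$ negative, and scale the weights into $[0,1]$. The matrix $X$ has rank $r$, so the quotient by rotations is a manifold near $X$. On this quotient, $X$ is a nondegenerate maximum. By the implicit function theorem, we can perturb the weights to rational numbers in $[0,1]$ and retain a stable point near $X$, which we again call $X$. For a small enough perturbation, we still have $\Lambda_{ii}<0$. Also, the left side of (\ref{eq:chi}) remains below $(\mu+\nu)[h]+\epsilon$ times the weight of the cut $z$, for all $u$.

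Let $M$ be a large multiple of the denominators. For $i<j$, choose $S_{ij}\subseteq\mathbb Z_M$ of size $w_{ij}M$ such that $\sum_{b\in S_{ij}}e^{2\pi\mathrm ikb/M}=o(M)$, uniformly over $k\ne0$ in $\mathbb Z_M$. A random subset works, by Hoeffding's inequality for sampling without replacement \cite{Hoe} and a union bound. Replace vertex $i$ by copies $(i,a)$ for $a\in\mathbb Z_M$, all placed at $x_i$. Join $(i,a)$ to $(j,a+b)$ for each $b\in S_{ij}$.

The result is a simple unweighted graph. Its adjacency matrix acts as $MW$ on vectors that are constant across the copies of each vertex, and has norm $o(M)$ on their orthogonal complement. The new point is therefore critical, with multipliers $M\Lambda_{ii}$. Split a tangent direction into its mean over the copies, $V_0$, and a remainder $V_1$. Both are tangent, and the new quadratic form is at least
\[
M^2Q(V_0)+\big(M\min_i|\Lambda_{ii}|-o(M)\big)\|V_1\|_F^2.
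\]
So the new point is stable for large $M$. The weight of the cut $z$ and the left side of (\ref{eq:chi}) are both multiplied by $M^2$, which completes the proof.
\end{proof}

\section{Proof of the Grothendieck inequalities (Theorem~\ref{thm:groth})}

For (a), scale so that $\SDP=1$, and let $Z$ solve (\ref{eq:P}). Then $f(X)=(\mu+\nu)[\frac{1-s}2]$. On $[-1,1]$ we have
\[
\frac{1-s}2\ge\frac{(1-s)(r-2-s)}{2r-2},\qquad\frac{1-s}2+\frac{(1+s)(r-2+s)}{2r-2}=\frac{2r-3+s^2}{2r-2}.
\]
Integrate the first against $\nu$ and the second against $\mu$, and apply (\ref{eq:V0}). This gives $f(X)\ge\frac{2r-3}{2r-2}$.

For (b), note that the first line of (\ref{eq:EQ}) does not use the signs of the weights. Apply it with $w_{ij}=-C_{ij}$, and with $Z$ attaining $\SDP(C)$. Let $q_{ij}=(rs_{ij}^2-1)/(r-1)$. The diagonal terms cancel, and we obtain
\[
(r-1)\ip C{XX^T}\ge\sum_{i,j}C_{ij}t_{ij}(r-2+s_{ij}^2)=\frac{(r-1)^2}r\SDP(C)+\frac{r-1}r\sum_{i,j}C_{ij}t_{ij}q_{ij}.
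\]
The matrix $[q_{ij}]$ is the Gram matrix of the normalized matrices $x_ix_i^T-I/r$. Hence $[t_{ij}q_{ij}]$ is positive semidefinite with unit diagonal, and the last sum is at least $-\SDP(-C)$. This proves (b).

For equality, let $\mathcal D=\{\pm e_1,\dots,\pm e_r\}$. The functions on $\mathcal D$ split orthogonally into the constants $\mathcal E_0$, the odd functions $\mathcal E_1$, and the even functions of mean zero $\mathcal E_2$.

\begin{example}[Equality in (a)]
For $r=2$, place a $4$-cycle at the corners of a square. This point is critical, with $Q\equiv0$ and $f(X)=\frac12\MC$.

For $r\ge3$, use the vertices $(x,z)\in\mathcal D\times\{\pm1\}$, placed at $x$. Join $(x,+)$ to $(y,-)$ with weight $1$ when $x\perp y$. Join $(x,z)$ to $(-x,z)$ with weight $r-2$. Then $WX=-(r-2)X$. The eigenvalues of $W-\Lambda$ are $4r-6,\,0,\,2r-6$ on $\mathcal E_0,\mathcal E_1,\mathcal E_2$, and $-2,\,0,\,2r-2$ on $z\mathcal E_0,z\mathcal E_1,z\mathcal E_2$. Lemma~\ref{lem:tan} shows that $X$ is a second-order point. Here $f(X)=2r(2r-3)$, while the cut $z$ has weight $2r(2r-2)$.
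\end{example}

\begin{example}[Equality in (b)]
Let the rows of $X$ be the $n=2r$ points of $\mathcal D$. Let $C$ have eigenvalues $\frac r{r-1},\,1,\,0$ on $\mathcal E_0,\mathcal E_1,\mathcal E_2$. Then $CX=X$. Lemma~\ref{lem:tan} with $z_i\equiv1$ gives $\ip V{(I-C)V}\ge0$ for tangent $V$, so $X$ is a second-order point. Here $\ip C{XX^T}=n$ and $\SDP(C)=nr/(r-1)$. Also $\SDP(-C)=0$, because $C\succeq0$ and $\sum_{i,j}C_{ij}q_{ij}=0$.
\end{example}

\section{Proof of the guarantee for a redesigned coupling (Theorem~\ref{thm:osc})}

We first derive a valid inequality for an arbitrary coupling, and then choose the coupling to fit it. Let $g=\psi''$, and let $\theta_{ij}\in[0,\pi]$ be the angle between $x_i$ and $x_j$. The hypothesis says that
\[
\sum_{i<j}w_{ij}\,g(\theta_{ij})\,|v_i-v_j|^2\ge0
\]
for all real $v$, and hence for all complex $v$. Let $Z$ solve (\ref{eq:P}), let $\xi$ be a standard Gaussian vector, and fix $\tau\in(0,\frac12]$. Substitute $v_j=\sqrt\tau\,\ip\xi{z_j}e^{\mathrm i\varphi_j}$ and $v_j=\sqrt{1-\tau}\,e^{2\mathrm i\varphi_j}$. Adding the two inequalities and taking expectations gives
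\begin{equation}
\sum_{i<j}w_{ij}\,g(\theta_{ij})\,L_{t_{ij}}(\theta_{ij})\ge0,\qquad L_t(\theta)=\tau(1-t\cos\theta)+2(1-\tau)\sin^2\theta.\label{eq:oscvalid}
\end{equation}
Suppose that on $[0,\pi]$,
\begin{equation}
g(\theta)L_1(\theta)\le\theta/\pi,\qquad g(\theta)L_{-1}(\theta)\le\theta/\pi-\tfrac23.\label{eq:design}
\end{equation}
Since $L_t$ is affine in $t$, it follows that $gL_t\le\theta/\pi-\frac23\cdot\frac{1-t}2$ for all $t\in[-1,1]$. Then (\ref{eq:oscvalid}) gives $\cut(X)\ge\frac23\SDP$.

It remains to satisfy (\ref{eq:design}) with a $g$ of mean zero, so that it is the second derivative of a periodic function. Set $\alpha=0.67$, and define
\[
G(\theta)=\min\Big\{\frac{\theta/\pi}{L_1(\theta)},\ \frac{\theta/\pi-\alpha}{L_{-1}(\theta)}\Big\}.
\]
This function extends continuously to $[0,\pi]$. It is negative on $[0,\alpha\pi)$ and positive on $(\alpha\pi,\pi]$.

\begin{lemma}
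For sufficiently small $\tau$, we have $\int_0^\pi G>0$.
\end{lemma}
\begin{proof}
On $[\frac\pi2,\alpha\pi]$, the function $G$ is bounded uniformly in $\tau$. On $[0,\frac\pi2]$, substitute $\theta=\sqrt\tau u$. On $[\alpha\pi,\pi]$, substitute $\theta=\pi-\sqrt\tau u$. In both cases $\tau|G|\le1/(1+(2u/\pi)^2)$. By dominated convergence, as $\tau\to0$,
\begin{align*}
2\sqrt\tau\int_0^\pi G\ \to\ &-\int_0^\infty\frac{\alpha\,du}{1+u^2}+\int_0^\infty\min\Big\{\frac1{1+u^2},\frac{1-\alpha}{u^2}\Big\}du\\
&=-\frac{\alpha\pi}2+\arctan\sqrt{\frac{1-\alpha}\alpha}+\sqrt{\alpha(1-\alpha)}.
\end{align*}
The limit is greater than $-1.053+0.611+0.470>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Fix such a $\tau$. There is a $b\in(0,1)$ for which $g_0=\min\{G,bG\}$ has mean zero. This function satisfies
\[
g_0L_1\le b\,\theta/\pi,\qquad g_0L_{-1}\le\theta/\pi-0.67,\qquad g_0(0)<0<g_0(\pi).
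\]
The Fej\'er means of its even extension are cosine polynomials of mean zero, and they converge to it uniformly. Any sufficiently close one, $g$, satisfies (\ref{eq:design}). Indeed, the second inequality has uniform slack. The first holds near $\theta=0$ because $g<0$ there, and has uniform slack elsewhere.

Let $\psi$ be a cosine polynomial with $\psi''=g$. Since $g_0$ has mean zero and changes sign once, $\int_0^\theta g_0<0$ on $(0,\pi)$. The same holds for a sufficiently close $g$: near the endpoints by $g(0)<0<g(\pi)$, and elsewhere by uniform convergence. Hence $\psi$ is decreasing on $[0,\pi]$.
\end{proof}

\end{document}
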